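\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\bx}{\mathbf x}
\newcommand{\bo}{\mathbf o}
\newcommand{\bh}{\mathbf h}
\newcommand{\A}{\mathcal A}
\newcommand{\fa}{\mathfrak a}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\bu}{$\bullet$\ }
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

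\title{\bf On the Density of Periodic Eigenvalues of\\ the Vectorial $p$-Laplacian in Several Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the periodic eigenvalue problem of Man\'asevich and Mawhin for the vectorial $p$-Laplacian in two or more independent variables. For every $p\ne2$ and on every flat torus, we prove that each large number $\la$ is within $\exp(-c\la^{1/(2p)})$ of an eigenvalue. The eigenvalues in this window carry at least $\exp(c\la^{1/p})$ inequivalent eigenfunctions. Hence the gaps of the spectrum close faster than any power, the full spectrum obeys no Weyl law, and the variational eigenvalues form a vanishing fraction of it. The proof combines a center manifold reduction near a plane wave, a horseshoe of an area-preserving map, and a digit-by-digit tuning of the actions of its periodic orbits.
\end{abstract}

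\tableofcontents

\section{The Problem and the Main Result}

Let $p\in(1,\infty)$, let $\Gamma$ be a lattice in $\R^n$, and consider $\Gamma$-periodic maps $u:\R^n\to\R^d$. With Euclidean norms on vectors and on matrices, the critical points of
\[
\mathcal R(u)=\int_{\R^n/\Gamma}\|Du\|^p\Big/\int_{\R^n/\Gamma}\|u\|^p
\]
are the nonzero periodic solutions of
\begin{equation}\label{pde}
\dv\bigl(\|Du\|^{p-2}Du\bigr)+\la\|u\|^{p-2}u=0 .
\end{equation}
The corresponding values of $\la$ form the spectral set $\Sigma=\Sigma_{p,d}(\Gamma)$. The problem is called vectorial if $d\ge2$. The case $d=2$ is that of complex-valued functions.

For $p=2$, the set $\Sigma$ is read off from the dual lattice and has $O(\la^{n/2})$ elements below $\la$. For $p\ne2$ and $n=1$, the rectilinear and the circular motions give two sequences of eigenvalues, and Man\'asevich and Mawhin \cite{MM} asked whether there are others. Liu and Zhang \cite{LZ} found infinitely many further sequences. Their spectrum is still an orderly one. The equation is completely integrable, and the new sequences are attached to the rational values of a single function.

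For $n\ge2$, the general source of eigenvalues is the Ljusternik--Schnirelmann formula
\begin{equation}\label{LS}
\la_k=\inf_{\mathrm{genus}(\mathcal K)\ge k}\ \max_{\mathcal K}\mathcal R,\qquad k=1,2,\dots,
\end{equation}
where $\mathcal K$ runs over compact symmetric subsets of $W^{1,p}\setminus\{0\}$. In the scalar case, variational eigenvalues of this kind grow at the Weyl rate $k^{p/n}$ \cite{Fr,Ma}. Whether they exhaust the spectrum was a long-standing question. It was recently answered in the negative for the scalar Dirichlet problem on suitable domains \cite{Bo,FP,FPS}. For a given $p$, these works exhibit finitely many additional eigenvalues, so they leave open what the spectrum looks like at high energy. We consider the following problem.
\[
\mathbf P:\qquad\text{\it Does the whole set $\Sigma$ obey a Weyl law, or at least a polynomial bound?}
\]

For the vectorial $p$-Laplacian the answer is negative, with no restriction on the exponent $p\ne2$ or on the lattice. Call two eigenfunctions \emph{equivalent} if one is obtained from the other by a translation of $\R^n$, an orthogonal transformation of $\R^d$ and a constant factor.

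\begin{thm}\label{main}
Let $p\ne2$, $n\ge2$, $d\ge2$, and let $\Gamma\subset\R^n$ be any lattice. There is $c=c(p,\Gamma)>0$ such that, for every sufficiently large real number $\la$,
\begin{equation}\label{dense}
\dist\bigl(\la,\Sigma_{p,d}(\Gamma)\bigr)\le\exp\bigl(-c\,\la^{1/(2p)}\bigr).
\end{equation}
Moreover, the eigenvalues within $\exp(-c\la^{1/(2p)})$ of $\la$ have altogether at least $\exp(c\la^{1/p})$ pairwise inequivalent eigenfunctions $u$ of class $C^2$, for which neither $u$ nor $Du$ vanishes anywhere.
\end{thm}

Some remarks may help to place the theorem.

\bu There are at least $\exp(c'\la^{1/(2p)})$ distinct eigenvalues below $\la$, and only $O(\la^{n/p})$ of them are given by \eqref{LS}. See Corollary \ref{count}.

\bu Estimate \eqref{dense} holds for all large $\la$. A nonresonance hypothesis which requires an interval of fixed length to be free of eigenvalues can therefore be met only in a bounded range.

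\bu The eigenfunctions stay in the region where \eqref{pde} is an analytic elliptic system. The phenomenon is not caused by the degeneracy of the $p$-Laplacian.

\bu The theorem does not cover $d=1$, and it does not decide whether $\Sigma$ is discrete.

\medskip
The proof goes as follows. In \S\ref{s2} one variable is regarded as time. Near the plane wave, at the transverse period where the solutions of Liu and Zhang branch off, equation \eqref{pde} reduces to a six-dimensional system. An expansion from \cite{LZ} shows that its cubic coefficient is positive when $p\ne2$.

In \S\ref{s3} the first integrals reduce this system to a planar area-preserving map. It is close to the period map of a forced Duffing equation, and it has a transverse homoclinic orbit.

In \S\ref{s4} the eigenvalues are obtained from the actions of long periodic orbits. Two homoclinic pulses at distance $\nu$ change the action by a nonzero area, which decays geometrically in $\nu$. These areas serve as digits. A torus whose size is $L$ wavelengths has room for about $\sqrt L$ digits, and this gives \eqref{dense}.

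Open questions and related work are collected in \S\ref{s5}.

\section{Preliminary Results on the Spatial Dynamics}\label{s2}

\subsection{The equivalent system and its first integrals}

It suffices to construct eigenfunctions for $n=d=2$. Indeed, $\R^2=\C$ embeds in $\R^d$. Also, the orthogonal projection onto the plane spanned by two independent vectors of the dual lattice sends $\Gamma$ onto a planar lattice, and composition with this projection preserves \eqref{pde}. We choose orthonormal coordinates $(t,z)$ in which
\begin{equation}\label{lattice}
\Gamma=\Z(\ell_1,\ell_2)+\Z(0,\ell_3),\qquad \ell_1,\ell_3>0 .
\end{equation}
If $u$ is a $K\Gamma$-periodic solution of \eqref{pde} with $\la$ replaced by $\La$, then $u(K\,\cdot)$ is an eigenfunction for $K^p\La$. We take $K$ large and $\La$ near $1$, and look for $u$ in the form
\begin{equation}\label{polar}
u(t,z)=\exp\bigl(iz+\vp(t,Qz)+i\psi(t,Qz)\bigr).
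\end{equation}
Here $Q>0$ is a parameter and $V=(\vp,\psi)\in\R^2$ is $2\pi$-periodic in $y=Qz$. The Lagrangian becomes
\[
\mathcal L=\tfrac1p\,e^{p\vp}\bigl(s^{p/2}-\La\bigr),\qquad s=|V_t|^2+Q^2\vp_y^2+(1+Q\psi_y)^2 .
\]
With $\nabla=(\partial_t,\partial_z)$, equation \eqref{pde} is equivalent to
\begin{equation}\label{EL}
\dv\bigl(e^{p\vp}s^{p/2-1}\nabla\vp\bigr)=p\mathcal L,\qquad
\dv\bigl(e^{p\vp}s^{p/2-1}\nabla(z+\psi)\bigr)=0 .
\end{equation}

Write $\av{\cdot}$ for the mean over $y$, and put $P=(P_1,P_2)=e^{p\vp}s^{p/2-1}V_t$. The Lagrangian is invariant under translations of $t$ and under the maps
\[
(g_\Theta V)(y)=V(y+\Theta_2)+(0,\Theta_1),\qquad\Theta\in\R^2 .
\]
Noether's theorem gives the first integrals
\[
H=\av{P\cdot V_t-\mathcal L},\qquad J=(J_1,J_2)=\bigl(\av{P_2},\av{P\cdot V_y}\bigr).
\]
Adding a constant to $\vp$ preserves \eqref{EL} and multiplies $H$ and $J$ by the same positive factor. Solutions with $H>0$ can thus be normalized by $H=1$. We shall use the one-form
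\[
\beta=\av{P\cdot dV}-\tfrac1p\,d\av{P_1}.
\]

\begin{lem}\label{var}
Fix $Q$, and consider a smooth family of solutions with $H=1$ on intervals $[0,T]$, where $T$ and $\La$ may vary. Let $\beta_0$ and $\beta_T$ be the pull-backs of $\beta$ by the initial and the final states. Then
\[
dT=\beta_T-\beta_0-M\,d\La,\qquad M=\frac1p\int_0^T\av{e^{p\vp}}\,dt>0 .
\]
\end{lem}

\begin{proof}
The first variation formula with a free end point reads
\[
d\int_0^T\av{\mathcal L}\,dt=\av{P\cdot dV}\Big|_0^T-H\,dT-M\,d\La .
\]
By the first equation of \eqref{EL}, the integral on the left equals $\frac1p\av{P_1}\big|_0^T$.
\end{proof}

\subsection{A reduction to a six-dimensional system}

Near $V=0$, system \eqref{EL} can be solved for $V_{tt}$. The result is an analytic function of $V_t,V_y,V_{ty},V_{yy},\La,Q$, and does not contain $V$ itself. For $\La=1$ the linearization is
\[
V_{tt}=A_QV:=\bigl(-Q^2\vp_{yy}+pQ\psi_y,\ -pQ\vp_y-(p-1)Q^2\psi_{yy}\bigr).
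\]
On the mode $e^{ily}$, the operator $A_Q$ acts as a Hermitian matrix with
\begin{equation}\label{symbol}
\text{trace}=p(lQ)^2,\qquad\text{determinant}=(lQ)^2\bigl((p-1)(lQ)^2-p^2\bigr).
\end{equation}
Put
\[
Q_0=\frac p{\sqrt{p-1}},\qquad E(y)=e^{iy}\Bigl(1,\frac i{\sqrt{p-1}}\Bigr),\qquad q=Q-Q_0,\qquad\mu=\La-1 .
\]
The kernel of $A_{Q_0}$ consists of the constants and the functions $\re(wE)$, $w\in\C$, together with their sums. All other eigenvalues are positive and comparable with $l^2$. We note that
\[
\av{\re(vE)\cdot\re(wE)}=m_0\re(\bar wv),\qquad m_0=\frac p{2(p-1)} .
\]

We use the following theorem of Mielke \cite{Mi}. See also \cite[Chapters 2 and 3]{HI} for parameters and symmetries.

\begin{thm}\label{cm}
Let $\mathcal B$ be a closed operator in a Hilbert space $\mathcal X$, with dense domain $\mathcal Y$. Suppose that its spectrum in some strip around $i\R$ consists of finitely many imaginary eigenvalues of finite multiplicity, and that $\|(i\omega-\mathcal B)^{-1}\|\le C/|\omega|$ for large real $|\omega|$. Let $\mathcal N$ map a neighborhood of $0$ in $\mathcal Y\times\R^2$ smoothly to $\mathcal X$, with $\mathcal N(0,0)=0$ and $D_U\mathcal N(0,0)=0$.

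Then, for any finite $r$ and small parameters $\pi\in\R^2$, the equation $\dot U=\mathcal BU+\mathcal N(U,\pi)$ has a locally invariant manifold which contains all solutions that remain small on $\R$. It is the graph of a map from the central subspace to its spectral complement in $\mathcal Y$. This map is jointly $C^r$ with the parameters, and for $\pi=0$ it vanishes at $0$ with its derivative. The manifold can be chosen to respect the linear isometric symmetries and reversors of the equation.
\end{thm}

Take $U=(V-\av V,V_t)$, $\mathcal Y=H^3\times H^2$ and $\mathcal X=H^2\times H^1$, with first components of mean zero. The nonlinearity is smooth because $H^1(\R/2\pi\Z)$ is an algebra. The central subspace has dimension $6$. On its complement, $\mathcal B(U_1,U_2)=(U_2,A_{Q_0}U_1)$ is invertible, and it is self-adjoint for the equivalent norm $(\|A_{Q_0}U_1\|_2^2+\|A_{Q_0}^{1/2}U_2\|_2^2)^{1/2}$. Hence Theorem \ref{cm} applies, and we use it with $r=20$. From now on \emph{smooth} means of class $C^5$ at least. Solutions on the manifold give $C^2$ solutions of \eqref{pde} with $u\ne0$ and $Du\ne0$.

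Coordinates $(\xi,\eta,w,v)\in\R^2\times\C^2$ on the manifold are defined by
\[
V=(\bar\vp,\bar\psi)+\re(wE)+W,\qquad V_t=(\xi,\eta)+\re(vE)+W_1,
\]
where $W$ and $W_1$ are orthogonal to $\ker A_{Q_0}$. The means $\bar\vp,\bar\psi$ are recovered by integrating $\xi,\eta$.

Give weight $1$ to $\xi,\eta,w$ and weight $2$ to $v,\mu,q$. The symbol $O_k$ denotes a function whose Taylor expansion has no monomial of weight less than $k$. By equivariance under translations of $y$, the functions $W,W_1$ vanish when $w=v=0$. They are $O_2$.

\begin{lem}\label{nf}
Let $p\ne2$. There are real constants $a_1,\dots,a_5,g$, with $a_1>0$ and $g>0$, such that the reduced system is
\begin{equation}\label{red}
\begin{split}
\dot\xi&=\tfrac p2(\eta^2-\xi^2)-\mu+O_4,\qquad\dot\eta=-p\xi\eta+O_4,\qquad\dot w=v,\\
\dot v&=\bigl(a_1q+a_2\mu+a_3\xi^2+a_4\eta^2+g|w|^2\bigr)w-(p\xi-2ia_5\eta)v+O_5 .
\end{split}
\end{equation}
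Its first integrals are
\begin{equation}\label{ints}
\begin{split}
H&=e^{p\bar\vp}\bigl(\tfrac12(\xi^2+\eta^2)+\mu/p+O_4\bigr),\qquad J_1=e^{p\bar\vp}(\eta+O_3),\\
J_2&=m_0e^{p\bar\vp}\bigl(\im(\bar wv)-a_5\eta|w|^2+O_5\bigr).
\end{split}
\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1. Symmetries.} Translations of $y$ act by $(w,v)\mapsto e^{i\sigma}(w,v)$. The reflection $(y,\psi)\mapsto(-y,-\psi)$ sends $(\xi,\eta,w,v)$ to $(\xi,-\eta,\bar w,\bar v)$, and time reversal sends it to $(-\xi,-\eta,w,-v)$.

Time reversal composed with the translation by $\pi$ multiplies each variable by $(-1)^{\text{weight}}$. Hence $\dot\xi$, $\dot\eta$ and $e^{-p\bar\vp}H$ contain only even weights, while $\dot v$, $e^{-p\bar\vp}J$ and $e^{-p\bar\vp}\av{P_1}$ contain only odd weights.

For $w=v=0$ the solutions are independent of $y$, and the terms free of $w,v$ in \eqref{red} and \eqref{ints} follow from \eqref{EL} with $s=1+\xi^2+\eta^2$. Since $A_{Q_0}E=0$, there is no term of weight $1$ in $\dot v$ and no term $|w|^2$ in $H$. The integral $J_2$ is invariant under translations and odd under the reflection, so it has the form \eqref{ints} for some real $a_5$. The symmetries leave only the following possibilities, with real coefficients:
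\begin{align*}
\dot\xi&=\tfrac p2(\eta^2-\xi^2)-\mu+a_0|w|^2+O_4,\qquad\dot\eta=-p\xi\eta+O_4,\\
\dot v&=\bigl(a_1q+a_2\mu+a_3\xi^2+a_4\eta^2+g|w|^2+ib_1\xi\eta\bigr)w+(b_2\xi+ib_3\eta)v+O_5 .
\end{align*}
Linearizing at $V=0$, $\mu=0$, we see that $a_1$ is the derivative at $Q_0$ of the small eigenvalue of $A_Q$ on the mode $l=1$. By \eqref{symbol}, $a_1=2\sqrt{p-1}$.

\emph{Step 2. Conservation of $J_2$.} The terms of weight $4$ in $\dot J_2=0$ give
\[
(p+b_2)\,\xi\im(\bar wv)+(b_3-2a_5)\,\eta\re(\bar wv)+b_1\xi\eta|w|^2=0 .
\]
Thus $b_1=0$, $b_2=-p$ and $b_3=2a_5$.

\emph{Step 3. The constants $a_0$ and $g$.} We use the following result of Liu and Zhang \cite[\S3 and \S4.2]{LZ}. For small $h>0$, equation \eqref{pde} with $n=1$, $d=2$ and $\la=1$ has a solution $f_h$, of scaling momentum $1-h$, whose modulus has period $2\pi T_p$ and whose argument increases by $2\pi S_p$ in each period. These solutions come from the closed orbits, of size comparable with $\sqrt h$, around a nondegenerate center of a smooth planar system. The coordinates of that system are $|f|^p/p$ and the angle between $f$ and $f'$, and the center represents the circular motion. Both $T_p$ and $S_p$ have the expansion
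\begin{equation}\label{twist}
\frac{\sqrt{p-1}}p+C_p\,h+O(h^2),\qquad C_p=\frac{(p-2)^2}{12p\sqrt{p-1}}>0 .
\end{equation}

The function $u(t,z)=f_h(zT_p/S_p)$ is of the form \eqref{polar}, with $Q=1/S_p$ and $\La=(T_p/S_p)^p$. Therefore
\[
q=-Q_0^2C_ph+O(h^2),\qquad\mu=O(h^2).
\]
This solution is small and independent of $t$. It is thus an equilibrium of the reduced system, with $\xi=\eta=v=0$ and $|w|\asymp\sqrt h$. The equations $\dot\xi=0$ and $\dot v=0$ now give
\[
a_0|w|^2=O(h^2),\qquad g|w|^2=a_1Q_0^2C_ph+O(h^2).
\]
Hence $a_0=0$ and $g>0$.
\end{proof}

\section{Dynamics of the Reduced Planar Map}\label{s3}

\subsection{The scaling system and the return map}

For a small $\e>0$ and a fixed $\hat q\in\R$, put
\[
\mu=\frac{\e^2}{2p},\quad q=\e^2\hat q,\quad\tau=\e t,\quad(\xi,\eta)=\frac\e p(X,Y),\quad w=\e\sqrt{2/g}\;Re^{i\sigma}.
\]
A prime denotes $d/d\tau$. We use $(X,Y,R,\sigma,R',\sigma')$ as coordinates on compact sets where $R>0$. By Taylor's formula, the error estimates in this subsection hold with five derivatives in the scaled variables. Up to $O(\e^2)$, system \eqref{red} gives
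\begin{equation}\label{scaled}
\begin{split}
&X'=\tfrac12(Y^2-X^2-1),\qquad Y'=-XY,\\
&R''+XR'=\Bigl(a_1\hat q+\frac{a_2}{2p}+\frac{a_3X^2+(a_4-a_5^2)Y^2}{p^2}\Bigr)R+2R^3+R\Bigl(\sigma'-\frac{a_5}pY\Bigr)^2 .
\end{split}
\end{equation}

Let $\rho=2/(1+X^2+Y^2)$. By \eqref{ints}, $H$ is positive, and the normalization $H=1$ determines $\bar\vp$:
\begin{equation}\label{amp}
e^{p\bar\vp}=p^2\e^{-2}\bigl(\rho+O(\e^2)\bigr).
\end{equation}
We keep this normalization. With $\gamma_0=2m_0p^2/g$, we then have the exact first integrals
\begin{equation}\label{jk}
j:=\frac{\e J_1}p=\rho Y+O(\e^2),\qquad
k:=\frac{J_2}{\gamma_0\e}=\rho R^2\Bigl(\sigma'-\frac{a_5}pY\Bigr)+O(\e^2).
\end{equation}

Consider first the limit $\e=0$, with $j=\sqrt{1-\delta^2}$ and $0<\delta<1$. Up to a shift of $\tau$, the first line of \eqref{scaled} is solved by
\[
\rho=1+\delta\cos\tau,\qquad X=\rho'/\rho,\qquad Y=\sqrt{1-\delta^2}\,/\rho .
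\]
Since $(\sqrt\rho)''=\frac14(Y^2-1)\sqrt\rho$, the function $x=\sqrt\rho\,R$ satisfies the $2\pi$-periodic equation
\begin{equation}\label{duff}
x''=\bigl(-\alpha+a_6X^2+a_7(Y^2-1)\bigr)x+\frac{2x^3}\rho+\frac{k^2}{x^3}.
\end{equation}
The constants $a_6,a_7$ depend only on $p$. Because $a_1\ne0$, the choice of $\hat q$ gives $\alpha$ any desired value.

Now let $\e>0$ be small, and let $(j,k)$ vary near a fixed pair with $0<j<1$. Consider the section
\[
X=0,\qquad0<Y<1,\qquad\sigma=0,\qquad\bar\psi=0,\qquad H=1 .
\]
On it $\partial(\rho Y)/\partial Y\ne0$, so \eqref{jk} determines $Y$ and $\sigma'$. Hence $\bx=(x,x')=\sqrt{1+\delta}\,(R,R')$ are coordinates on the section.

Since $X'\ne0$ there, the solution starting at $\bx$ has a first return to $\{X=0,\ Y<1\}$ at a time $t=T(\bx)$ which is a smooth function. Its state at that time is the image under some $g_{\Theta(\bx)}$ of a point $\Pi(\bx)$ of the section. We take for $\Theta$ the increments of $(\bar\psi,\sigma)$ along the solution.

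The map $\Pi$ is defined on any given compact set of data for which \eqref{duff} is solvable on $[0,2\pi]$. As $\e\to0$, it converges in $C^5$, jointly in $(\bx,j,k)$, to the period map of \eqref{duff}. Near any fixed small $\e>0$, the objects $\Pi,T,\Theta$ are smooth in $\bx$ and in the original parameters
\[
\zeta=(\La,Q,J).
\]
Define the \emph{action} of one return by $\fa=T-J\cdot\Theta$.

\begin{lem}\label{form}
{\rm(1)} For fixed $Q$, the following identity holds in the variables $(\bx,\La,J)$, with $M>0$:
\begin{equation}\label{exact}
d\fa=\Pi^*\beta-\beta-\Theta\cdot dJ-M\,d\La .
\end{equation}

{\rm(2)} For fixed $\zeta$, the restriction of $\beta$ to the section is $\gamma_0\e\,\bigl(x'\,dx+O(\e)\bigr)$ plus an exact form. In particular, $d\beta$ is an area form preserved by $\Pi$.
\end{lem}

\begin{proof}
The final state is $g_\Theta\Pi(\bx)$, so $\beta_T=\Pi^*\beta+J\cdot d\Theta$. Part (1) follows from Lemma \ref{var}.

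For (2), let $\tilde V=(\tilde\vp,\tilde\psi)=V-\av V$. On the section, $\xi=0$, $w$ is real, and $Y$ is constant up to $O(\e^2)$. By \eqref{amp} we have $d\bar\vp=O(\e^2)$. Also $\av{P_1}=e^{p\bar\vp}(\xi+O_3)=O(\e)$. Thus $\av{P_1}\,d\bar\vp=O(\e^3)$. Next,
\[
e^{-p\bar\vp}P=(0,\eta)\bigl(1+p\tilde\vp+(p-2)Q\psi_y\bigr)+\re(vE)+W_1+O(\e^3).
\]
The form $d\tilde V=\re(E)\,dw+O(\e^2)$ has mean zero, and $W_1$ is orthogonal to $\re E$. It follows that
\[
e^{-p\bar\vp}\av{P\cdot d\tilde V}=\bigl(m_0\re v+\text{const}\cdot\eta w\bigr)\,dw+O(\e^4).
\]
The term $\eta w\,dw$ is exact up to $O(\e^5)$. Multiplying by \eqref{amp} gives (2).
\end{proof}

Fix $\zeta$. Suppose that $\mathcal C$ is an arc from $\bx$ to $\bx^*$ whose length decays exponentially under forward iteration (a stable arc) or under backward iteration (an unstable arc). Integrating \eqref{exact} over its iterates, we get respectively
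\begin{equation}\label{arcs}
\sum_{i\ge0}\bigl(\fa(\Pi^i\bx^*)-\fa(\Pi^i\bx)\bigr)=-\int_{\mathcal C}\beta,\qquad
\sum_{i<0}\bigl(\fa(\Pi^i\bx^*)-\fa(\Pi^i\bx)\bigr)=\int_{\mathcal C}\beta .
\end{equation}
These are the relations between action and area of \cite{MMP}. In particular, let $(\bh_i)_{i\in\Z}$ be an orbit homoclinic to a hyperbolic fixed point $\bo$. Its action is
\begin{equation}\label{loop}
S:=\sum_{i\in\Z}\bigl(\fa(\bh_i)-\fa(\bo)\bigr)=\oint\beta ,
\end{equation}
where the loop runs from $\bo$ to $\bh_0$ along the unstable curve and returns along the stable curve.

\subsection{Construction of a transverse homoclinic orbit}

\begin{prop}\label{hom}
Let $p\ne2$. There is $\zeta^0=(\La^0,Q^0,J^0)$ such that, for $\zeta$ near $\zeta^0$, the map $\Pi$ has a hyperbolic fixed point $\bo$ with positive multipliers $\kappa<1<1/\kappa$ and a transverse homoclinic orbit $(\bh_i)$. Moreover, the Hessian $D_J^2S(\zeta^0)$ is invertible.
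\end{prop}

\begin{proof}
\emph{Step 1. The autonomous equation.} Equation \eqref{duff} depends smoothly on $\delta\in(-1,1)$. At $\delta=0$ it reads $x''=-\alpha x+2x^3+k^2x^{-3}$. For $0<r_0<r_*$, let
\[
\alpha=2r_*+r_0,\qquad k=r_*\sqrt{r_0},\qquad a=r_*-r_0 .
\]
Then $x=\sqrt{r_*}$ is a saddle with exponents $\pm2\sqrt a$. On its energy level, $r=x^2$ satisfies $r'^2=4(r_*-r)^2(r-r_0)$. This gives the homoclinic solution
\[
r(\tau)=r_*-a\sech^2(\sqrt a\,\tau).
\]
At fixed $\alpha$ we have $dr_0=-2\,dr_*$ and $d(k^2)=-2r_*a\,dr_*$. Hence $\partial_kr_*<0<\partial_kr_0$.

\emph{Step 2. Small forcing.} To first order in $\delta$, the Lagrangian of \eqref{duff} is changed by $-\delta\,(a_7x^2+\frac12x^4)\cos\tau$. The Melnikov potential, as a function of the position $\tau_0$ of the pulse, is therefore $M_0\cos\tau_0$, where
\[
M_0=\int_\R(r_*-r)\Bigl(a_7+\frac{r_*+r}2\Bigr)\cos\tau\,d\tau .
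\]
The integrals of $\sech^2\tau\cos\tau$ and $\sech^4\tau\cos\tau$ over $\R$ equal $\pi/\sinh(\pi/2)$ and $\frac56\pi/\sinh(\pi/2)$. For $a=1$ we thus get
\[
M_0=\frac\pi{\sinh(\pi/2)}\Bigl(r_*+a_7-\frac5{12}\Bigr).
\]
Choose $a=1$ and $r_*>1$ so large that $M_0\ne0$. This fixes $\alpha$, hence $\hat q$, and a base value of $k$.

By Melnikov's theorem \cite[\S4.5]{GH}, for small $\delta>0$ the stable and unstable curves of the perturbed saddle cross transversally at a locally unique point near $(\sqrt{r_0},0)$. Equation \eqref{duff} is reversible, so this is the point where the stable curve crosses $x'=0$. That crossing is transversal also at $\delta=0$. Consequently the homoclinic solution is smooth in $(\delta,k)$ up to and including $\delta=0$.

\emph{Step 3. The Hessian.} Let $S_0(\delta,k)$ be the integral of $x'\,dx$ over the homoclinic loop. By the argument which gave \eqref{loop}, it is also the integral over $\R$ of the difference between the values of the Lagrangian on the homoclinic and on the periodic solution. Its derivative in a parameter is the integral of the difference of the explicit derivatives of the Lagrangian. So at $\delta=0$,
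\[
\partial_\delta S_0=M_0,\qquad
\partial_kS_0=-k\int_\R\Bigl(\frac1r-\frac1{r_*}\Bigr)d\tau=-2\arctan\sqrt{\frac{r_*-r_0}{r_0}} .
\]
By Step 1, $\partial_k^2S_0(0,k)>0$.

Now pass to the variable $j$, for which $\partial_j\delta=-j/\delta$ and $\partial_j^2\delta=-\delta^{-3}$. We obtain $\partial_j^2S_0=-M_0\delta^{-3}+O(\delta^{-2})$ and $\partial_j\partial_kS_0=O(\delta^{-1})$. Therefore
\[
\det D^2_{(j,k)}S_0=-M_0\,\partial_k^2S_0(0,k)\,\delta^{-3}+O(\delta^{-2}).
\]
Fix a small $\delta>0$ for which this is nonzero and the homoclinic orbit is transverse.

\emph{Step 4. Positive $\e$.} The fixed point and the transverse homoclinic orbit persist for small $\e$. Compact pieces of the invariant curves converge in $C^3$, jointly with $(j,k)$, as $\e\to0$. By \eqref{loop} and Lemma \ref{form}(2), $S/(\gamma_0\e)\to S_0$ in $C^2$ with respect to $(j,k)$. We fix a sufficiently small $\e$. Since $J$ is an invertible linear function of $(j,k)$, the proposition follows.
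\end{proof}

\section{Construction of Periodic Eigenvalues Using the Horseshoe}\label{s4}

From now on $\zeta$ ranges over a small closed ball $Z$ centered at $\zeta^0$, and $C^2$ norms refer to functions of $\zeta\in Z$. The positive constants $c,C$ may change from line to line and depend only on $p$ and $\Gamma$.

\subsection{Periodic orbits and their actions}

Call $\Om\subset\Z$ \emph{admissible} if its elements are at least $\nu_0$ apart. If $\nu_0$ is large, the Smale--Birkhoff construction gives for each admissible $\Om$ an orbit $(\bx_i^\Om)_{i\in\Z}$ of $\Pi$ which passes near $\bh_0$ exactly at the times $i\in\Om$. These orbits form a compact hyperbolic set. Translating $\Om$ shifts the orbit, and we have $\bx_i^\emptyset=\bo$ and $\bx_i^{\{0\}}=\bh_i$. Furthermore, for some $\theta\in(0,1)$,
\begin{equation}\label{shadow}
\|\bx_i^\Om\|_{C^3}\le C,\qquad
\|\bx_i^\Om-\bx_i^{\Om'}\|_{C^2}\le C\theta^{\dist(i,\,\Om\triangle\Om')} .
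\end{equation}

We recall the reasons; see \cite{KH,Pa}. The closure of the homoclinic orbit is a hyperbolic set. Hence the equations $\bx_{i+1}=\Pi(\bx_i)$, linearized along the pseudo-orbit which follows the nearest pulse, have a uniformly bounded inverse on $\ell^\infty$. The implicit function theorem gives the orbit and the first bound. Two orbits of a hyperbolic set which stay close for a long time are exponentially close in the middle. This gives the second bound in $C^0$. Interpolation with the first bound gives it in $C^2$, with a larger $\theta$.

For an admissible set $\Om$ with a given period $N$, put $\A_\Om(\zeta)=\sum_{i=1}^N\fa(\bx_i^\Om)$. The next lemma turns such sets into eigenvalues.

\begin{lem}\label{crit}
{\rm(1)} We have $\partial_\La\A_\Om\le-cN$.

{\rm(2)} Let $K=2\pi N_1/\ell_3$ and $Q=N_2/N_1$ with positive integers $N_1,N_2$, and let
\begin{equation}\label{theta}
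\Theta^*\in-K\ell_2\,(1,Q)+2\pi\Z^2 .
\end{equation}
If $K\ell_1$ is a critical value of the function $J\mapsto\A_\Om(\La,Q,J)+J\cdot\Theta^*$, then $K^p\La\in\Sigma$.
\end{lem}

\begin{proof}
Let $T_\Om,\Theta_\Om,M_\Om$ be the sums of $T,\Theta,M$ over one period. When \eqref{exact} is summed over the orbit, the terms with $\beta$ cancel. So
\[
\nabla_J\A_\Om=-\Theta_\Om,\qquad\partial_\La\A_\Om=-M_\Om,\qquad T_\Om=\A_\Om-J\cdot\nabla_J\A_\Om .
\]
This proves (1).

At the critical point in (2), we have $\Theta_\Om=\Theta^*$ and $T_\Om=K\ell_1$. The orbit therefore yields a solution of \eqref{EL} with $V(t+K\ell_1)=g_{\Theta^*}V(t)$. By \eqref{theta}, the function \eqref{polar} has the period $K(\ell_1,\ell_2)$. It also has the period $K(0,\ell_3)$, because $K\ell_3$ and $QK\ell_3$ belong to $2\pi\Z$.
\end{proof}

For a finite admissible set $\Om$, define
\[
S(\Om)=\sum_{i\in\Z}\bigl(\fa(\bx_i^\Om)-\fa(\bo)\bigr),\qquad\text{so that }S(\{0\})=S .
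\]

\begin{lem}\label{add}
Let one period of an $N$-periodic admissible set $\Om$ be divided into consecutive groups $\Om_l$, and let $g_l$ be the gap which follows $\Om_l$. Then
\[
\Bigl\|\A_\Om-N\fa(\bo)-\sum_lS(\Om_l)\Bigr\|_{C^2}\le C\sum_l\theta^{g_l/2}.
\]
\end{lem}

\begin{proof}
Cut $\Z$ at the midpoints of the gaps. On the piece containing $\Om_l$, compare $\bx^\Om$ with $\bx^{\Om_l}$. Outside this piece, compare $\bx^{\Om_l}$ with $\bo$. By \eqref{shadow}, the errors form geometric series with sum at most $C(\theta^{g_{l-1}/2}+\theta^{g_l/2})$.
\end{proof}

Our digits are the interactions of two pulses,
\[
\chi_\nu=S(\{0,\nu\})-2S .
\]
The lower bound in the next lemma is essential. It comes from the fact that $d\beta$ is an area form.

\begin{lem}\label{digit}
There are an integer $\nu_1\ge\nu_0$ and a sign $\varsigma=\pm1$ such that, for all $\nu\ge\nu_1$ and $\zeta\in Z$,
\begin{equation}\label{two}
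c\,\kappa(\zeta)^\nu\le\varsigma\chi_\nu(\zeta)\le C\kappa(\zeta)^\nu,\qquad
\|\chi_\nu\|_{C^2}\le C\theta^{\nu/2}\le1 .
\end{equation}
On the concentric ball of half the radius we also have
\begin{equation}\label{gl}
|\nabla\chi_\nu|^2\le C|\chi_\nu| .
\end{equation}
\end{lem}

\begin{proof}
The $C^2$ bound is proved as in Lemma \ref{add}.

Let $i=\lfloor\nu/2\rfloor$, and consider the four points
\[
\bo,\qquad\bh_i,\qquad\bx_i^{\{0,\nu\}},\qquad\bh_{i-\nu}.
\]
They are the positions at time $i$ of the orbits coded by $\emptyset$, $\{0\}$, $\{0,\nu\}$ and $\{\nu\}$. By \eqref{shadow}, for large $\nu$ they are joined in this cyclic order by arcs of local stable, unstable, stable and unstable manifolds. Split the series
\[
\chi_\nu=\sum_{l\in\Z}\bigl(\fa(\bx_l^{\{0,\nu\}})-\fa(\bh_l)-\fa(\bh_{l-\nu})+\fa(\bo)\bigr)
\]
at $l=i$ and apply \eqref{arcs}. This shows that $\chi_\nu$ is the integral of $\beta$ around the quadrilateral.

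Use affine coordinates centered at $\bo$, with axes along the stable and unstable directions. Local invariant manifolds depend continuously on their base points in $C^1$. So, as $\nu\to\infty$, each side has slope $o(1)$ relative to the corresponding axis, uniformly in $\zeta$.

On the stable and unstable curves of $\bo$, the maps $\Pi$ and $\Pi^{-1}$ respectively are $C^2$ contractions with multiplier $\kappa>0$. Hence the first coordinate $\alpha_1$ of $\bh_i$ and the second coordinate $\alpha_2$ of $\bh_{i-\nu}$ have fixed signs, and $|\alpha_1|\asymp|\alpha_2|\asymp\kappa^{\nu/2}$. The quadrilateral is thus asymptotic to the rectangle with sides $\alpha_1,\alpha_2$. By Stokes' formula,
\[
\chi_\nu=\omega_0\alpha_1\alpha_2+o(\kappa^\nu),
\]
where $\omega_0\ne0$ is the density of $d\beta$ at $\bo$. This proves \eqref{two}.

Finally, $f=\varsigma\chi_\nu$ is positive and bounded in $C^2$. Taylor's formula gives $|\nabla f|\le f/h+Ch$ for all $h$ smaller than half the radius of $Z$. Taking $h=c\sqrt f$ gives \eqref{gl}.
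\end{proof}

We also need one periodic orbit whose action is nondegenerate in $J$. By Lemma \ref{add}, the set $\nu\Z$ with period $\nu$ satisfies, at $\zeta^0$,
\[
\det D_J^2\A_{\nu\Z}=\det\bigl(\nu D_J^2\fa(\bo)+D_J^2S\bigr)+O(\nu\theta^{\nu/2}).
\]
The first term is a polynomial in $\nu$. By Proposition \ref{hom} it does not vanish at $\nu=0$, so it is bounded away from zero for large $\nu$. We can therefore fix $\nu_2\ge\nu_0$ such that
\begin{equation}\label{F}
F:=\A_{\nu_2\Z}\quad\text{has an invertible Hessian}\quad\mathsf H:=D_J^2F(\zeta^0).
\end{equation}
The time period of this orbit is $T_F=F-J\cdot\nabla_JF>0$.

\subsection{Proof of the main theorem}

Let $\la$ be large. Let $N_1$ be an integer nearest to $\ell_3(\la/\La^0)^{1/p}/2\pi$, and let $N_2$ be an integer nearest to $Q^0N_1$. Define $K$ and $Q$ as in Lemma \ref{crit}, and put
\[
\La_*=\la/K^p,\qquad L=K\ell_1,\qquad m=\lfloor\gamma\sqrt L\rfloor .
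\]
The small constant $\gamma>0$ will be fixed in Step 2. Note that $L\asymp\la^{1/p}$ and $(\La_*,Q)=(\La^0,Q^0)+O(1/L)$.

\emph{Step 1. The pulse patterns.} Fix an arbitrary set $\mathcal I\subset\{1,\dots,m^2\}$. Given a positive integer $B$ and integers $n_1,\dots,n_m\in[\nu_1,m]$, let $\Om$ be the set of period $N=B\nu_2+(\nu_0+2)m^2+3m$ generated by the following groups:

\bu the regular train $\{\nu_2,2\nu_2,\dots,B\nu_2\}$;

\bu the free block $B\nu_2+m+\nu_0\mathcal I$;

\bu the $m$ pairs $B\nu_2+m+\nu_0m^2+2ml+\{0,n_l\}$, for $l=1,\dots,m$.

\noindent
The gaps between these groups are at least $m$. By Lemma \ref{add},
\begin{equation}\label{sum}
\A_\Om=\A^0+\sum_{l=1}^m\chi_{n_l}+O(m\theta^{m/2})\quad\text{in }C^2,
\end{equation}
where
\[
\A^0=N\fa(\bo)+S(\{\nu_2,\dots,B\nu_2\})+S(\nu_0\mathcal I)+2mS
\]
does not depend on the $n_l$. Apply Lemma \ref{add} also to $\nu_2\Z$, with period $B\nu_2$ and a single group. We obtain
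\begin{equation}\label{bulk}
\A^0=BF+F_1+O(1)\quad\text{in }C^2,\qquad\|F_1\|_{C^2}\le Cm^2\le C\gamma^2L,
\end{equation}
where $F_1$ does not depend on $B$. All constants are independent of $\mathcal I$.

\emph{Step 2. The phase conditions.} Let $B$ satisfy $L/2\le BT_F(\zeta^0)\le2L$. Let $\Theta^*$ be a point of the set \eqref{theta} nearest to $-\nabla_J\A^0(\La_*,Q,J^0)$. For $|\La-\La_*|\le1/L$ and for any function $f$ with $\|f\|_{C^2}\le2m$, consider
\[
\Phi(J)=(\A^0+f)(\La,Q,J)+J\cdot\Theta^* .
\]
By \eqref{F} and \eqref{bulk}, we can fix $\gamma$ and a small ball around $J^0$ so that, on this ball and for large $\la$,
\[
\|B^{-1}D^2\Phi-\mathsf H\|\le\tfrac12\|\mathsf H^{-1}\|^{-1}.
\]
In addition, $|\nabla\Phi(J^0)|\le Cm$. The map $J\mapsto J-B^{-1}\mathsf H^{-1}\nabla\Phi(J)$ is then a contraction of the ball. So $\Phi$ has a unique critical point $J_f$ there, and
\[
|J_f-J^0|\le Cm/L,\qquad\|(D^2\Phi)^{-1}\|\le C/L .
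\]

Denote the critical value by $G(f,\La)$, and write $G(f)=G(f,\La_*)$. Along any segment of such functions,
\begin{equation}\label{env}
\frac d{ds}G(f+s\tilde f)=\tilde f(J_{f+s\tilde f}),
\end{equation}
where the arguments $\La_*,Q$ are omitted. In particular, $G$ is $1$-Lipschitz for the supremum norm.

Take $\tilde f=\chi_\nu$. The $s$-derivative of the right side of \eqref{env} is $-\nabla_J\chi_\nu\cdot(D^2\Phi)^{-1}\nabla_J\chi_\nu$. By \eqref{gl}, its absolute value is at most $C|\chi_\nu|/L$. Gronwall's inequality gives, for large $\la$,
\begin{equation}\label{step}
\tfrac12|\chi_\nu(J_f)|\le\varsigma\bigl(G(f+\chi_\nu)-G(f)\bigr)\le2|\chi_\nu(J_f)| .
\end{equation}

\emph{Step 3. The choice of $B$.} For $f=0$ and $\La=\La_*$, the choice of $\Theta^*$ gives $\nabla\Phi(J^0)=O(1)$. Hence
\[
G(0)=\Phi(J^0)+O(1/L)=BT_F+\bigl(F_1-J^0\cdot\nabla_JF_1\bigr)+O(1),
\]
where the functions on the right are evaluated at $(\La_*,Q,J^0)$. The middle term is independent of $B$ and is at most $C\gamma^2L$ in absolute value. If $\gamma$ is small enough, we can therefore choose $B$ in the range of Step 2 so that
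\[
0\le\Delta_0:=\varsigma\bigl(L-G(0)\bigr)\le C_1,
\]
with $C_1$ independent of $\la$ and $\mathcal I$. Now $B$ and $\Theta^*$ are fixed.

\emph{Step 4. The choice of the digits.} Suppose that $n_1,\dots,n_l$ have been chosen, with $l<m$. Put
\[
f_l=\chi_{n_1}+\dots+\chi_{n_l},\qquad\Delta_l=\varsigma\bigl(L-G(f_l)\bigr),
\]
and suppose that $0\le\Delta_l\le C_1$. There are two cases.

Assume first that some $\nu\in[\nu_1,m]$ satisfies $|\chi_\nu(J_{f_l})|\le\Delta_l/2$. Let $n_{l+1}$ be the least such $\nu$. Then
\[
|\chi_{n_{l+1}}(J_{f_l})|\ge c\Delta_l .
\]
For $n_{l+1}>\nu_1$ this follows from minimality, since $|\chi_\nu|\ge c|\chi_{\nu-1}|$ by \eqref{two}. For $n_{l+1}=\nu_1$ it follows from \eqref{two} and $\Delta_l\le C_1$. By \eqref{step},
\[
0\le\Delta_{l+1}\le(1-c/2)\Delta_l ,
\]
and the induction continues.

If there is no such $\nu$, then $\Delta_l\le2|\chi_m(J_{f_l})|\le C\theta^{m/2}$. We set all remaining digits equal to $m$. This changes $G$ by at most $Cm\theta^{m/2}$.

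In both cases we end with $|G(f_m)-L|\le Ce^{-cm}$.

\emph{Step 5. The eigenvalue.} Let $\Om$ be the resulting set and $f=\A_\Om-\A^0$. By \eqref{sum}, we have $\|f\|_{C^2}\le2m$ and $|G(f,\La_*)-L|\le Ce^{-cm}$. By Lemma \ref{crit}(1),
\[
\partial_\La G(f,\La)=\partial_\La\A_\Om\le-cN .
\]
Hence $G(f,\La)=L=K\ell_1$ for some $\La$ with $|\La-\La_*|\le e^{-cm}$. Lemma \ref{crit}(2) shows that $K^p\La\in\Sigma$. Since $m\asymp\la^{1/(2p)}$,
\[
|K^p\La-\la|\le C\la e^{-cm}\le\exp\bigl(-c'\la^{1/(2p)}\bigr).
\]
This is \eqref{dense}.

\emph{Step 6. The number of eigenfunctions.} We have obtained an eigenfunction for each of the $2^{m^2}$ sets $\mathcal I$, all with the same $K$ and $Q$. Suppose that two of them are equivalent. Then they have the same $\La$.

The orthogonal transformation relating them preserves the plane $\C$. It preserves its orientation too, because both functions wind positively in $z$. Thus the two functions $V$ differ by a translation in $(t,y)$ and an additive constant. As $H=1$ for both, they have the same $J$. They therefore come from the same orbit of the same map $\Pi$, and their sets $\Om$ are translates of each other.

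Each $\Om$ has at most $N\le CL$ translates. It determines $B$, through the length of the regular train, and then it determines $\mathcal I$. So there are at least $2^{m^2}/(CL)\ge\exp(c\la^{1/p})$ equivalence classes. The proof of Theorem \ref{main} is complete.\qed

\begin{cor}\label{count}
Under the hypotheses of Theorem \ref{main}, for all large $\la$,
\[
\#\bigl(\Sigma\cap[0,\la]\bigr)\ge\exp\bigl(c\la^{1/(2p)}\bigr),\qquad\text{whereas}\qquad\#\{k:\la_k\le\la\}\le C\la^{n/p}.
\]
\end{cor}

\begin{proof}
The first bound follows by applying \eqref{dense} throughout $[\la/2,\la]$. For the second, cut a fundamental parallelepiped into $l^n$ congruent cells similar to it. A set of genus greater than $dl^n$ contains a function with mean zero on every cell. Poincar\'e's inequality gives $\mathcal R\ge cl^p$ for this function. Hence $\la_k\ge cl^p$ whenever $k>dl^n$.
\end{proof}

\section{Conjectures and Discussions}\label{s5}

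\subsection{Conjectures}

Our eigenfunctions are chaotic in one direction and periodic in the others. If pulses could be placed freely in all directions, their number would be governed by the volume of the torus. This suggests a stronger estimate.

\begin{conj}
The exponent $1/(2p)$ in \eqref{dense} can be replaced by $n/p$.
\end{conj}

A real eigenfunction with $\la>0$ must have zeros and critical points. The reduction of \S\ref{s2} is then unavailable, and we have no proof of the following.

\begin{conj}
For $p\ne2$, $n\ge2$ and $d=1$, the number of eigenvalues below $\la$ grows faster than any power of $\la$.
\end{conj}

\subsection{Discussions}

The hypothesis $p\ne2$ is used only once, through the constant $C_p$ in \eqref{twist}. In one variable, this constant makes the rotation number of an integrable system vary, and so produces the sequences of \cite{LZ}. In two variables the same constant determines the cubic term of \eqref{red}, and with it the saddle and the homoclinic orbit of \eqref{duff}. For $p=2$ it vanishes, and the spectrum has polynomial growth.

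The constant $c$ in Theorem \ref{main} is not explicit. For each $\la$ we construct only finitely many eigenvalues, so the theorem is compatible with a discrete spectrum.

\subsection{Comments}

Non-variational eigenvalues of the $p$-Laplacian were first found by Binding and Rynne \cite{BR}, in problems with a potential or a weight. For the pure scalar Dirichlet problem they were found by Bobkov \cite{Bo}, on rectangles and for $p>2$ near $2$. Fern\'andez Bonder, Pinasco and Salort \cite{FPS} treated fixed boxes for $p$ near $2$. They also proved discreteness below a fixed level in that range of $p$, under nondegeneracy assumptions. Fern\'andez Bonder and Pinasco \cite{FP} gave, for each $p\ne2$, a domain with an eigenvalue between the second and third variational ones. On finite weighted graphs, Colbrook \cite{Co} showed that the number of eigenvalues can be exponential in the number of vertices. We know of no earlier superpolynomial lower bound for the pure $p$-Laplacian, scalar or vectorial, on a fixed domain or manifold.

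Treating an elliptic equation as an evolution problem goes back to Kirchg\"assner \cite{Ki} and Mielke \cite{Mi}. Melnikov's method was used to produce spatially chaotic equilibria by Mielke and Holmes \cite{MH}. Exponentially small corrections to the actions of orbits near a homoclinic one, as in Lemma \ref{digit}, are familiar from the study of billiards \cite{BDKL,HKS}. Small gaps between lengths of closed geodesics in negative curvature are studied in \cite{DJ}.

\end{document}
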